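\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}

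\begin{document}
\title{On fine gradings of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grading in the sense of Patera and Zassenhaus is a direct sum decomposition of an algebra in which the product of two summands lies in a single summand. Even on a simple Lie algebra, such a grading need not come from a group or a semigroup. We prove that a grading without proper refinements always does: every fine grading on a finite dimensional simple Lie algebra over an algebraically closed field of characteristic $0$ can be regraded by a finite abelian group. This holds in all types, including $D_4$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. Hence the known classification of fine group gradings is a classification of all fine gradings.
\end{abstract}
\maketitle

\section{Introduction}

A graded algebra carries a decomposition into homogeneous components and a labelling of these components. It is natural to start from the decomposition and to ask which labellings it admits.

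\begin{definition}[\cite{PZ}]
A \textit{grading} on an algebra $A$ is a decomposition $\Gamma\colon A=\bigoplus_{s\in S}A_s$ into nonzero subspaces such that each product $A_sA_t$ lies in one of them. If every component of $\Gamma'$ lies in a component of $\Gamma$, then $\Gamma'$ is a \textit{refinement} of $\Gamma$, and $\Gamma$ is a \textit{coarsening} of $\Gamma'$. A grading is \textit{fine} if it has no proper refinements.
\end{definition}

\begin{definition}
The grading $\Gamma$ \textit{can be regraded} by a (semi)group $G$ if $S$ can be embedded in $G$ so that $A_sA_t\subseteq A_{st}$, where $A_g=0$ for $g\notin S$. If $G$ is a group, we call $\Gamma$ a \textit{group grading}.
\end{definition}

Gordienko and Schnabel \cite{GS} studied when a group grading can be regraded by a finite group. This is always possible for abelian group gradings on finite dimensional algebras \cite[Proposition 4.11]{GS}, but it fails for some gradings on full matrix algebras (see also \cite{GP}). For simple Lie algebras the difficulty comes one step earlier. Any semigroup grading on such an algebra is an abelian group grading \cite[Proposition 1.12]{EK}, so the issue is whether there is a grading group at all.

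In 1989 Patera and Zassenhaus \cite{PZ} asserted that there always is one. They related fine gradings to maximal diagonalizable subgroups of the automorphism group and proposed to classify them. Elduque showed that the assertion fails for general Lie algebras \cite{E06}, and in 2021 that it fails for simple ones \cite{E21}, answering \cite[Question 1.11]{EK}. Meanwhile the classification was completed for the gradings that are fine \textit{among group gradings} (see \cite{HPP,E10,EK,Yu} and the survey \cite{DE}). The examples of \cite{E21} are coarsenings of group gradings, so they leave the following question open.

\begin{question}
Is every fine grading on a simple Lie algebra a group grading?
\end{question}

Patera, Pelantov\'a and Svobodov\'a \cite{PPS} expected a positive answer (see also \cite{Svo}). We prove it.

\begin{theorem}\label{Main}
Let $L$ be a finite dimensional simple Lie algebra over an algebraically closed field of characteristic $0$. Then every fine grading on $L$ can be regraded by a finite abelian group.
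\end{theorem}

Every grading has a fine refinement, so we obtain the following.

\begin{corollary}
Every grading on $L$ is a coarsening of a grading by a finite abelian group. The fine gradings on $L$ are exactly the eigenspace decompositions of the maximal diagonalizable subgroups of $\Aut L$.
\end{corollary}

\begin{example}
The theorem has no analogue for simple associative algebras: the matrix units define a fine grading on $M_2(\C)$ that is not a group grading. It also fails for semisimple Lie algebras. Let $x_1,x_2,x_3$ be the Pauli matrices and $p=(1,0)\in\C\times\C$. The six elements $x_i\otimes1$, $x_i\otimes p$ define a fine grading on $\fsl_2\oplus\fsl_2$. It is not a group grading, since $[x_1\otimes1,x_2\otimes p]=[x_1\otimes p,x_2\otimes p]\ne0$.
\end{example}

To prove the theorem we must construct automorphisms from the decomposition alone. In Section \ref{SecElements} we show that a fine grading satisfies the cancellation law and is compatible with the Killing form. Sections \ref{SecRoots} and \ref{SecExc}, the main part of the paper, treat $D_4$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. There we attach to a single component a root system with an automorphism, and show that a well chosen component controls the whole grading. Section \ref{SecCl} treats the remaining types by means of their natural modules. No classification of group gradings and no computer calculation is used.

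Several constructions are modelled on known ones for group gradings. Root systems were attached to such gradings in \cite{E15,EK25}. A Cartan subalgebra lying in one component of order two is the setting of Hesselink's pure gradings \cite{Hes}. The matrix model reached in Section \ref{SecCl} is that of \cite{BSZ,HPP,E10}.

\section{Preliminaries}

Until the end of Section \ref{SecCl}, $L$ is a complex simple Lie algebra with Killing form $\kappa$, and $\Gamma\colon L=\bigoplus_{s\in S}L_s$ is a fine grading. The symbol $\propto$ means equality up to a nonzero scalar.

\subsection{The diagonal group}
If $0\ne[L_s,L_t]\subseteq L_u$, we write $s+t=u$. This is only a partial operation. We count $0$ as a homogeneous element and often use the following remark.

\smallskip
(H) \textit{If $a$, $b$ and $a+b$ are homogeneous, they lie in one component.}
\smallskip

A linear operator is \textit{monomial} if it maps each component into a component. It \textit{preserves} $\Gamma$ if it maps each component into itself. Let $D$ be the group of automorphisms that are scalar on each component, and let $\ft\subseteq L$ be its Lie algebra. Each component has a \textit{weight} in $\ft^*$.

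A semisimple automorphism or derivation preserving $\Gamma$ lies in $D$ or $\ad\ft$, respectively, since otherwise its eigenspaces would refine $\Gamma$. In particular, \textit{an automorphism lies in $D$ if $L$ is generated by homogeneous eigenvectors of it}.

We write $s\approx t$ if $D$ acts on $L_s$ and $L_t$ by the same character, and call $s$ \textit{isolated} if $s\approx t$ implies $s=t$. If all components are isolated, then $\Gamma$ is a grading by the character group of $D$.

\subsection{Root systems}
Let $R$ be an irreducible root system.

\smallskip
(R1) \textit{A quadratic form vanishing on $R$ is zero. In particular, $R$ is not contained in a union of two hyperplanes.} Indeed, the sum of the simple roots along any path in the Dynkin diagram is a root, so all coefficients of the form vanish by induction on the length of the path.

\smallskip
(R2) \textit{The roots outside a hyperplane form a connected set with respect to non-orthogonality.} Indeed, let $U$ be the span of a connected component $C$, and let $\gamma$ be a root in the hyperplane with $\gamma\not\perp U$. Then $\beta=\alpha\pm\gamma$ is a root for some $\alpha\in C$. If $\beta\perp\alpha$, then $\alpha+\beta$ is a root joining them. So $\beta\in C$ and $\gamma\in U$. Thus each root lies in $U$ or $U^\perp$, and $U^\perp=0$.

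\subsection{Small $\fsl_2$-subalgebras}
We call $L$ \textit{exceptional} if its type is $D_4$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. The \textit{index} of an $\fsl_2$-triple $(e,h,f)$ is the positive integer $\kappa(h,h)/\kappa(h_0,h_0)$, where $h_0$ is the coroot of a long root. We use the following facts about exceptional $L$ (see \cite{Dyn,CM}, and \cite{Tits,BZ} for the last one).

\smallskip
(D1) Triples of index $1$ are conjugate to the triple of a long root. If all eigenvalues of $\ad h$ are at most $2$, then either the index is $1$ or $2$, or $L=E_7$, the index is $3$ and the eigenvalues are $0,\pm2$.

\smallskip
(D2) Let the index be $2$, and let $K$ and $V$ be the sums of the even and the odd eigenspaces of $\ad h$. Then $K=\so(W)\oplus\fc$ as follows:
\[
\begin{array}{c|ccccc}
L&D_4&F_4&E_6&E_7&E_8\\\hline
\dim W&8&9&10&12&16\\
\fc&0&0&\C&\fsl_2&0\\
V&0&16&16\oplus16^*&32\otimes2&128
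\end{array}
\]
Here $16$, $32$, $128$ are (half-)spin modules, and $h\in\so(W)$ has rank $2$ on $W$. Nonzero semisimple elements of $\fc$ are invertible on $V$.

\smallskip
(D3) Suppose that the nonzero weights of a toral subalgebra form a root system $G_2$ whose long roots give triples of index $1$, or the system $A_1$ of the last triple in (D1). Let $\lambda$ be a short root, and let $(e,h,f)$ be a triple with $h=\lambda^\vee$, $e\in L_\lambda$, $f\in L_{-\lambda}$. Then $J=L_\lambda$, with the product $\frac12[[x,f],y]$, is a semisimple Jordan algebra with unit $e$. It is $\C$ or has degree $3$, and the elements of $J$ occurring in such triples are the invertible ones. The long root spaces and $e,f$ generate a subalgebra $\fg$ of type $G_2$, respectively $A_1$. We have the Tits decomposition
\[
L=\fg\oplus(N\otimes J_0)\oplus\Der J,
\]
where $J_0$ is the space of traceless elements and $\dim N=7$, respectively $3$. The group $\Aut J$ acts on $L$ and fixes $\fg$ pointwise. We write $h\otimes x$ for $[x,f]$.

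\section{Homogeneous elements of fine gradings}\label{SecElements}

Let $d\ne0$ be a semisimple monomial derivation, $L^0=\ker d$ and $L^1=dL$. Then $L^1$ is graded, and $d$ permutes the nonzero spaces $L_s\cap L^1$. Let $\sigma$ be this permutation and $n$ its order. Two points of $\Z^2$ are \textit{adjacent} if they lie in one triple $\{(i,j),(i+1,j),(i,j+1)\}$.

\begin{lemma}\label{Der}
\begin{enumerate}
\item The subspace $L^0$ is graded.
\item Let $a,b\in L^1$ be homogeneous eigenvectors of $d^n$. Let $\pi$ be a projection that preserves $\Gamma$ and commutes with $d$, such that $d^n$ is a nonzero scalar on its image. Put $c_{ij}=\pi[d^ia,d^jb]$. If some $c_{ij}\ne0$, then no two adjacent $c_{ij}$ vanish, and there is $u$ with $c_{ij}\in L_{\sigma^{i+j}u}$ for all $i,j$.
\item All cycles of $\sigma$ have the same length.
\end{enumerate}
\end{lemma}
\begin{proof}
For homogeneous $a,b\in L^1$ put $v_{ij}=[d^ia,d^jb]$. Then $dv_{ij}=v_{i+1,j}+v_{i,j+1}$. In terms of the eigencomponents of $a$ and $b$, we have $v_{ij}=\sum\lambda^i\mu^j[a_\lambda,b_\mu]$.

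(1) The ideal $L^1+[L^1,L^1]$ is $L$. So it suffices to show that the projection of $v=v_{00}$ to $L^1$ lies in the component of $v$. If this component meets $L^1$, it is $d^n$-invariant, and the projection is a polynomial in $d^n$. Otherwise (H) forces successively $dv_{-k-1,k}=0$, so $v_{-k,k}=(-1)^kv$ for all $k\geqslant0$. Then $v=\sum[a_\lambda,b_{-\lambda}]\in L^0$.

(2) The numbers $|\lambda|$ and $|\mu|$ are fixed, so an equation $\lambda+\mu=\nu\ne0$ has at most two solutions. If two adjacent $c_{ij}$ vanish, then so do all three in their triple. Taking $\nu$-components, we see that every $\pi[a_\lambda,b_\mu]$ vanishes. Thus the zeros are pairwise non-adjacent, and their complement in the triangular lattice is connected. Now apply (H) along its edges.

(3) Let $m$ be the least length of a cycle, and let $F$ be the span of the homogeneous eigenvectors of $d^m$ in $L^1$. We must show that $F=L^1$. By (1), $[L^0,F]\subseteq F$. If $a$ is such an eigenvector, then $c_{m0}$ is a nonzero multiple of $c_{00}$ in (2). Hence $[L,F]\subseteq F+L^0$.

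Choose a Cartan subalgebra containing $d$. Let $\Phi_1$ and $A$ be the sets of roots of $L^1$ and $F$. If $\alpha\in A$, $\beta\in\Phi_1$ and $\beta-\alpha$ is a root, then $\beta\in A$. By (R2), either $A=\Phi_1$ or $\Phi_1$ is the disjoint union of $A$ and $-A$. In the second case, non-orthogonal $\alpha,\beta\in A$ satisfy $(\alpha,\beta)>0$, and also $\alpha(d)=\beta(d)$, since otherwise $\pm(\alpha-\beta)\in A$. So $d$ is scalar both on $F$ and on its graded complement in $L^1$. Then all cycles have length $1$, and $F=L^1$.
\end{proof}

Let $z=z_s+z_n$ be the Jordan decomposition of a homogeneous element. Choose $n\geqslant\dim L$ such that $(\ad z)^n$ maps each component into a component invariant under $(\ad z)^n$. Then $\ad z_s=\ad z\cdot g((\ad z)^n)$ for a polynomial $g$ with $g(0)=0$, so $\ad z_s$ is monomial. Lemma \ref{Der} shows that the centralizer of $z_s$ is graded, and it gives the following.

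\smallskip
(T) \textit{If $\ad z$ maps some component into itself and is not nilpotent on it, then $z_s\in\ft$.}

\begin{lemma}\label{SS}
Homogeneous elements of weight zero are semisimple.
\end{lemma}
\begin{proof}
Let $0\ne e\in L_r$ be nilpotent, and let $[h,e]=e$. We may discard the components of $h$ that do not map $L_r$ into itself. The operators $\ad z|_{L_r}$, where $z$ is homogeneous and $[z,L_r]\subseteq L_r$, form a set closed under commutators. By Jacobson's theorem on weakly closed sets \cite[Chapter II]{Jac}, they are not all nilpotent. By (T), $e$ has nonzero weight.

Suppose that the lemma fails. Consider the pairs $(M,z)$ in which $M$ is a graded centralizer of a toral subalgebra containing $\ft$, and $z\in M$ is homogeneous, with $z_s$ central in $M$ and $z_n\ne0$. Take one with $M$ minimal, and put $M'=[M,M]$. By minimality and the first paragraph, every homogeneous $y\in M'$ is semisimple.

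Decompose $z_n=\sum n_t$ in $M'$. By Lemma \ref{Der}, applied to $\ad y$, the nonzero brackets $[n_t,y]$ lie in different components. Their sum $[z,y]$ is homogeneous, so at most one is nonzero. Thus for $t\ne t'$ the centralizers of $n_t$ and $n_{t'}$ span $M'$, that is, $[n_t,M']\cap[n_{t'},M']=0$. So the $n_t$ commute and $z_n$ is semisimple, a contradiction.
\end{proof}

For semisimple $x$ and a field automorphism $\tau$ of $\C$, define $x^\tau$ by $\alpha(x^\tau)=\tau(\alpha(x))$ for all roots $\alpha$ of a Cartan subalgebra containing $x$. It has the same centralizer as $x$.

\begin{proposition}\label{Str}
\begin{enumerate}
\item If $r+u=r+v$, then $u=v$.
\item If $x$ is homogeneous of weight zero, then so is $x^\tau$. We put $\bar x=x^\tau$ for the complex conjugation $\tau$. A homogeneous $x\ne0$ of nonzero weight lies in an $\fsl_2$-triple $(x,h,\bar x)$ with $h\in\ft$ and $\bar x$ homogeneous.
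\item For each $s$ there is a unique index $-s$ with $\kappa(L_s,L_{-s})\ne0$. If $x\in L_s$, then $\bar x\in L_{-s}$. Whenever $s+u$ is defined, $-s+(s+u)=u$ and $(-s)+(-u)=-(s+u)$.
\item The space $\ft$ is zero or a component. If $r+u=u$, then $L_r=\ft$. If $\ad h$ preserves $\Gamma$, then $h\in\ft$.
\item $[L_s,L_{-s}]\subseteq\ft$, and the components of weight zero are abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e$ be homogeneous of nonzero weight, and let $f$ be homogeneous with $\kappa(e,f)\ne0$. Then $h=[e,f]$ is not orthogonal to $\ft$, so $\ad h$ has nonzero trace on some invariant component. By (T) and Lemma \ref{SS}, $h\in\ft$. Also $[h,e]\ne0$, for otherwise $h$ would be nilpotent. Rescaling $f$ gives a triple.

We claim that $fe$ preserves $\Gamma$ (we omit $\ad$). On components not killed by $h$, this follows from $ef-fe=h$ and (H). The kernel of $h$ is spanned by elements $y=[a,b]\ne0$, where $a,b$ are homogeneous with opposite nonzero $h$-eigenvalues and $a$ is an eigenvector of $fe$. We have
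\[
fey=[fea,b]+[ea,fb]+[fa,eb]+[a,feb].
\]
The outer terms lie in the component of $y$. If $ea\ne0$, then $f[ea,b]=cy+[ea,fb]$ with $c\ne0$, so the second term lies there by (H). The third term is similar. This proves the claim.

For (1), choose $x\in L_r$ acting nontrivially on both $L_u$ and $L_v$. Apply Lemma \ref{Der} if its weight is zero, and otherwise the claim together with $\ker fe=\ker e$.

Let $x$ have weight zero and cycles of length $m$. Let $\tau$ raise $m$th roots of unity to the power $a\geqslant1$. Then
\begin{equation}\label{Gal}
\ad x^\tau=(\ad x)^ag((\ad x)^m)
\end{equation}
for a polynomial $g$, so $\ad x^\tau$ is monomial. By (1), each homogeneous element commutes with all components of $x^\tau$ but at most one. As in Lemma \ref{SS}, these components commute. They are semisimple, so by (R1) there is only one. This proves (2).

In both cases $\ad\bar x\ad x$ preserves $\Gamma$ and has the same kernel as $\ad x$. If $x\in L_s$ and $\kappa(x,L_t)\ne0$, then $t+(s+u)=u$ for some $u$ with $[x,L_u]\ne0$. Hence $t=\deg\bar x$ by (1). A vector space is not a finite union of proper subspaces, so $t$ does not depend on $x$. The invariance of $\kappa$ gives the last formula in (3).

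If $r+u=u$, then $L_r$ has weight zero, and its generic element lies in $\ft$ by (T). If $\ad h$ preserves $\Gamma$, this applies by (1) to each component of $h$. Two components inside $\ft$ act nontrivially on a common component by (R1), so they coincide. This proves (4).

By (3) and (4), $[L_s,L_{-s}]\subseteq\ft$. If $x,y\in L_s$ have weight zero, then $[x,\bar y]$ is also orthogonal to $\ft$. Hence $[x,\bar y]=0$ and $[x,y]=0$.
\end{proof}

Consequently, centralizers and orthogonal complements of graded subspaces are graded. In any finite dimensional module, $\ker\bar xx=\ker x$ and $\ker x\bar x=\ker\bar x$.

\begin{lemma}\label{Crit}
Suppose that $L^D=\ft$, $s\approx t$ and $s\ne t$. Then any $x\in L_s$ and $y\in L_t$ commute and have weight zero, and $[x,[\bar y,L_v]]=0$ for every isolated $v$.
\end{lemma}
\begin{proof}
The element $[x,\bar y]$ lies in $\ft$ and is orthogonal to $\ft$, so it is zero. By $\fsl_2$-theory this is impossible for nonzero $x,y$ of nonzero weight. Finally, $[x,[\bar y,L_v]]\subseteq L_v$. If this space were nonzero, we would have $s+(-t+v)=v=t+(-t+v)$.
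\end{proof}

\section{Root systems attached to components}\label{SecRoots}

Let $L_r$ have weight zero. The partial map $u\mapsto r+u$ permutes its domain, and all its cycles have the same length $m$, the \textit{order} of $r$. The order is $1$ only for $L_r=\ft$, and it is at most $2$ if $r=-r$. For $x\in L_r$, the spectrum of $\ad x$ on any graded invariant subspace is stable under multiplication by $\zeta=e^{2\pi i/m}$.

Suppose that $m$ is prime or is the least order greater than $1$. For $a$ prime to $m$, formula \eqref{Gal} and cancellation show that the corresponding elements $x^\tau$, $x\in L_r$, form a component $L_{ar}$. It acts on components as the $a$th power of $r$. Put
\[
\fh=\ft\oplus\bigoplus_{a\in(\Z/m)^\times}L_{ar}.
\]
This is a toral subalgebra stable under all $\tau$. Let $w$ be the isometry of $\fh$ equal to $1$ on $\ft$ and to $\zeta^a$ on $L_{ar}$. We call $(\fh,w)$ the \textit{frame} of $r$. If $\ft\ne0$, we also call $(\ft,1)$ a frame, with $m=1$.

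Let $R$ be the set of nonzero weights of $\fh$. From now on $L_\lambda$ and $L_0$ denote the weight spaces of $\fh$. Put $w\lambda=\lambda\circ w$ and $M_\lambda=\sum_kL_{w^k\lambda}$. The projections onto $M_\lambda$ and $L_0$ are $w$-invariant polynomials in $\ad\fh$, so they preserve $\Gamma$.

If $w\lambda\ne\lambda$, the orbit of $\lambda$ has length $m$. The operator $\eps$ equal to $\zeta^k$ on $L_{w^k\lambda}$ is then the restriction of $\ad x$ for some $x\in L_r$. Write a homogeneous $0\ne u\in M_\lambda$ as
\[
u=\sum_{k\in\Z/m}u_k,\qquad u_k\in L_{w^k\lambda}.
\]
The elements $\eps^ju$ lie in $m$ different components, so all $u_k$ are nonzero. We call the $u_k$ \textit{pure}. If $w\lambda=\lambda$, pure means nonzero and homogeneous.

\begin{lemma}\label{Root}
The set $R$ is an irreducible, possibly nonreduced, root system. Each pure $e\in L_\lambda$ lies in a triple $(e,\lambda^\vee,f)$ with $f\in L_{-\lambda}$ pure. Up to scalars, the pure vectors form dual bases of $L_\lambda$ and $L_{-\lambda}$, with $f$ dual to $e$. If $e=u_0$ and $w^k\lambda\ne\lambda$, then $[u_k,f]=0$, and hence $(\lambda,w^k\lambda)\leqslant0$.
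\end{lemma}
\begin{proof}
Let $w\lambda\ne\lambda$. Take homogeneous $u\in M_\lambda$ and $y\in M_{-\lambda}$ with $\kappa(u,y)\ne0$. Since $\kappa(\eps^ju,y)=0$ for $j\ne0$, the number $\kappa(u_k,y_k)$ does not depend on $k$. All $[\eps^ju,\eps^{-j}y]$ lie in $\ft$, so $\sum_k[u_{k+l},y_k]\in\ft$ for each $l$. For $l\ne0$ the summands have distinct nonzero weights, so they vanish. Therefore
\[
z_j=[\eps^ju,y]=\sum_k\zeta^{jk}[u_k,y_k]\in L_0 .
\]
We have $z_0\in\ft$. If $j$ is prime to $m$, then $\kappa(z_j,L_{-jr})\ne0$, so $z_j\in L_{jr}$. If $z_j\ne0$ for any other $j$, then $\ad\bar z_j$ maps $\eps^ju$ nontrivially into the component of $u$ and commutes with $\eps$. So $\deg\bar z_j$ has order $m/\gcd(j,m)$, contrary to the choice of $m$.

Hence $[u_0,y_0]\in\fh$, and this element is a nonzero multiple of $\lambda^\vee$. For $w\lambda=\lambda$ the same follows from Proposition \ref{Str}(5). Since $\ad y_0$ is injective on $L_\lambda$, the components of $M_\lambda$ are one-dimensional. The remaining statements follow from $\fsl_2$-theory and the simplicity of $L$.
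\end{proof}

\begin{lemma}\label{Br}
Let $\lambda,\mu,\lambda+\mu$ be roots not fixed by $w$, and let $u\in M_\lambda$, $v\in M_\mu$ be homogeneous. Then $\sum_k[u_k,v_k]$ is homogeneous. If it is nonzero, its degree is $\deg\eps^iu+\deg\eps^{-i}v$ for at least one of any two consecutive integers $i$. In particular, $[u_0,v_0]$ is pure or zero.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Der}(2) to a generic element of $L_r$ and the projection $\pi$ onto $M_{\lambda+\mu}$. Then average $\pi[\eps^iu,\eps^{-i}v]$ over $i$.
\end{proof}

In the rest of this section and in Section \ref{SecExc}, $L$ is exceptional. The index of a root means the index of its triple. Roots of index $1$ have multiplicity $1$. Applying (D1) to the highest root of $R$, we see that each frame has one of four types:
\begin{itemize}
\item \textit{split}: all roots have index $1$, so $R$ is simply laced and $\fh=L_0$ is a Cartan subalgebra;
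\item \textit{orthogonal}: some root has index $2$;
\item \textit{cubic}: we are in the situation of (D3);
\item \textit{contact}: $R=\{\pm\theta/2,\pm\theta\}$, and $\theta$ has index $1$.
\end{itemize}

Let $e_1$ be a root of index $2$. Apply (D2) to it and identify $\so(W)$ with $\Lambda^2W$. Any other root $\lambda$ with $\lambda(e_1^\vee)=2$ is longer than $e_1$, so it has index $1$ and multiplicity $1$, and its coroot lies in $\fh$. It follows that
\begin{equation}\label{Orth}
W=\langle\xi_{\pm1},\dots,\xi_{\pm k}\rangle\oplus W_0,\qquad
\fh=\langle e_1^\vee,\dots,e_k^\vee\rangle\oplus(\fh\cap\fc).
\end{equation}
Here the $\xi_{\pm i}$ are hyperbolic pairs of weights $\pm e_i$, and $L_{\pm e_i}=\xi_{\pm i}\wedge W_0$. The weights of $V$ have the form $\frac12(\pm e_1\pm\dots\pm e_k)\pm c$, where $c$ is a weight of $\fh\cap\fc$. By Lemma \ref{Root}, the pure vectors of $L_{\pm e_i}$ are the multiples of $\xi_{\pm i}\wedge a$, where $a$ runs over an orthogonal basis of $W_0$. They act on $V$ by Clifford multiplication, and each maps one eigenspace of $e_i^\vee$ bijectively onto the other.

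\begin{proposition}\label{Choice}
There is a frame, not of contact type, satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $w=1$;
\item[(ii)] $w=-1$;
\item[(iii)] $-w$ is the reflection in a root $\theta$ of index $1$, $\theta/2\notin R$, and the type is not cubic;
\item[(iv)] $\ft=0$, $m$ is an odd prime, $L\ne E_7$, and the type is not cubic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ft\ne0$. We may assume that $(\ft,1)$ has contact type. Take a homogeneous triple $(e,2\theta^\vee,f)$ for $\theta/2$, and $0\ne x\in L_\theta$. The five-dimensional module generated by $x$ spans, together with the triple, a subalgebra $\fsl_3$. The homogeneous element $z=[f,[f,x]]$ is proportional to $\mathrm{diag}(1,-2,1)$ in it. So $\bar z\propto z$ and $z\notin\ft$, and $\deg z$ has order $2$.

The complement of this $\fsl_3$ in $L$ is a sum of modules of dimensions $1$ and $3$. Hence $\ad z$ is invertible on the $1$-eigenspace of $\theta^\vee$, and $\theta/2$ is not a root of the frame of $\deg z$. This frame is not cubic, since for $R=G_2$ some short root would have $(\lambda,w\lambda)>0$. Thus (iii) holds.

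Now let $\ft=0$, and let $r$ have the least order $m$. Suppose that $m$ is composite, and let $p$ be a prime divisor of $m$. The sum of the numbers $(\lambda,w^k\lambda)\leqslant0$ over $k\ne0$ is $-(\lambda,\lambda)$. So is the sum over the nonzero multiples of $m/p$. Hence $(\lambda,w\lambda)=0$ on $R$, and by (R1), $w^2=-1$ and $m=4$.

A longest root $\theta$ is then orthogonal to $w\theta$. So it has index $1$: for index $3$ the rank is $1$, and for index $2$, \eqref{Orth} would make $w\theta$ a root of $\fc$, which has index $1$. For homogeneous $u\in M_\theta=M_{-\theta}$, the symmetry of $\kappa$ gives $\kappa(u,\eps^ju)=0$ for odd $j$. So $u$ is dual to some $\eps^{2i}u$, and the component of $\eps^iu$ is self-dual. It has order $2$, a contradiction. Thus $m$ is prime. For $E_7$ we have $m=2$, since its dimension is odd and some component is therefore self-dual.

It remains to replace $r$ if $m=2$ and the type is contact, or if $m=3$ and the type is cubic. In both cases $\dim\fh=m-1$. Let $\theta$ be a long root and $\lambda$ a short one. Then $M_\theta$ generates a subalgebra $\fsl_m$, and $M_\lambda$ is a sum of copies of an $m$-dimensional module. A homogeneous $u\in M_\theta$ acts on this module as a weighted $m$-cycle. So it is invertible on $M_\lambda$, and $\deg u$ has order $m$.

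Take dual homogeneous elements $v\in M_\lambda$, $y\in M_{-\lambda}$, and put $v'=[u,v]$. Then $[v'_0,y_0]\ne0$, so some $[\eps^jv',y]$ has a nonzero projection to $L_0$. Its degree $s$ satisfies
\[
s+\deg v=\deg\eps^jv'=\deg\eps^ju+\deg v,
\]
where the second equality follows from the Jacobi identity and (H). Thus $L_s$ contains both $\eps^ju$ and a nonzero element of $L_0$. The frame of $s$ has dimension greater than $m-1$, and we replace $r$ by $s$.
\end{proof}

\section{Regrading exceptional Lie algebras}\label{SecExc}

Fix a frame as in Proposition \ref{Choice}. We show that all components are isolated.

\subsection{Orthogonal frames with $w^2=1$}

\begin{lemma}\label{Dense}
Let $L=K\oplus V$ be a $\Z/2$-grading with graded summands and $V\ne0$. Suppose the following.
\begin{enumerate}
\item[(a)] $K$ is generated by homogeneous elements invertible on $V$, together with some homogeneous pairs $u_i,\bar u_i$ of nonzero weight. If there are several pairs, their weights are orthogonal and each $[u_i,\bar u_i]$ has only the eigenvalues $\pm1$ on $V$.
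\item[(b)] Each component of weight zero that meets $K$, other than $\ft$, contains an element of rank at least $\frac12\dim V$ on $V$.
\end{enumerate}
Then all components are isolated.
\end{lemma}
\begin{proof}
The involution of the $\Z/2$-grading lies in $D$, so each component lies in $K$ or $V$. The $K$-module $V$ is irreducible or a sum of two dual irreducible modules, and these are faithful. If there are two summands and they are graded, then the center of $K$ lies in $\ft$ and separates them. In this case let $V_1$ be one of them, and otherwise let $V_1=V$. Let $\Omega$ be the set of components of $V_1$.

The invertible generators permute $\Omega$, and these permutations commute by (H). The action of $u_i$ divides $\Omega$ into strings, and we close each string into a cycle. On the components of negative $[u_i,\bar u_i]$-eigenvalue $u_i$ is injective, so there it commutes on $\Omega$ with the invertible generators by (H). The same holds for $\bar u_i$ and positive eigenvalues. So the invertible generators permute the strings. If there are several pairs, the same argument shows that their cycles commute. We obtain an abelian group $P$ acting on $\Omega$. It is transitive, since $V_1$ has no proper graded submodules, and hence regular.

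Identify $\Omega$ with $P$. A character $\chi$ of $P$ defines a diagonal operator $\varphi$ on $V_1$. Conjugation by $\varphi$ rescales each generator, so it induces an automorphism of $K$. If $V_1\ne V$, extend $\varphi$ to an isometry of $V$. If $V_1=V$, then $\chi(u)\chi(-u)$ is constant by Proposition \ref{Str}(3), and we rescale $\varphi$ to an isometry.

The induced automorphism preserves $\kappa|_K$, which is the sum of the Killing form of $K$ and the trace form of $V$. The bracket $V\times V\to K$ is adjoint to the action, so we obtain an automorphism of $L$. It lies in $D$ because $V$ generates $L$. Thus all components of $V$ are isolated. A homogeneous element of $L^D$ preserves each of them, so $L^D=\ft$.

By Lemma \ref{Crit}, the components of all our generators are isolated. Suppose that $s\approx t$ are distinct, and choose $x\in L_s$, $y\in L_t$ as in (b). Then $x\bar y=0$ on $V$, so $V=xV\oplus yV$. For a generator $v$, the equality $[x,[\bar y,v]]=0$ reads $xv\bar y+\bar yvx=0$ on $V$. So $xV$ is a nonzero $K$-submodule killed by $y$, which is impossible.
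\end{proof}

\textit{Let $L\ne D_4$.} In case (iii) we can choose $e_1\perp\theta$. Indeed, $\theta$ is longer than $e_1$, so it is a root of $\fc$ or has the form $\pm e_i\pm e_j$. Only the latter with $k=2$ needs attention. Then $c\ne0$, because $\theta/2\notin R$. By integrality, the root $\frac12(e_1\pm e_2)+c$ orthogonal to $\theta$ has the length of $e_1$, and we use it instead. Thus $we_1=\pm e_1$, and $K$ and $V$ in (D2) are graded. We check the hypotheses of Lemma \ref{Dense}.

If $w=1$, then $\so(W)$ is generated by one homogeneous pair from $L_{\pm e_i}$ for each $i$, together with the elements $a\wedge a'\propto[\xi_1\wedge a,\xi_{-1}\wedge a']$. The latter are homogeneous and invertible on $V$.

If $w\ne1$ and $we_i=-e_i$, the homogeneous elements $\xi_i\wedge a+\xi_{-i}\wedge b$ of $M_{e_i}$ are invertible on $V$. They generate $\so(W)$, unless (after relabelling) $\theta=e_{k-1}+e_k$. In that case they generate $\so(W')$ for $W'=\langle\xi_{\pm(k-1)},\xi_{\pm k}\rangle^\perp$, and we add one pair $u,\bar u$ with $u=\xi_{k-1}\wedge a+\xi_k\wedge b$. Here $a\perp b$ by the last statement of Lemma \ref{Root}. So $u$ generates the $\so(W')$-module $\langle\xi_{k-1},\xi_k\rangle\wedge W'$, and we again obtain $\so(W)$.

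Hence $\so(W)$ and $\fc$ are graded. The algebra $\fc$ is generated by semisimple homogeneous elements or by one pair. This gives (a).

For (b), note that $L_r$ contains $e_1^\vee$ if $w\ne1$. Modulo $\fh$, the algebra $\so(W)$ is spanned by homogeneous elements of rank at most $4$ on $W$: those of the spaces $M_\lambda$, and the projections to $\so(W_0)$ of brackets of homogeneous elements of $M_{\pm e_1}$. If such an element is semisimple, its eigenvalues on $V$ are $\pm\alpha\pm\beta$, each choice of signs occurring equally often. So it has rank at least $\frac12\dim V$, and Lemma \ref{Dense} applies.

\smallskip
\textit{Let $L=D_4=\so(W)$.} By Lemma \ref{Br} and duality, the orthogonal basis of $W_0$ is the same for all $\pm e_i$. If $w\ne1$, there is moreover one involution $a\mapsto a^\iota$ of this basis such that, for all $i$, the pure vector paired with $\xi_i\wedge a$ in a homogeneous element involves $a^\iota$. In case (iii), $\iota$ has no fixed points by Lemma \ref{Root}.

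Suppose that $w=1$, or that $w=-1$ and $\iota=1$. Complete the basis of $W_0$ by the vectors $\xi_{\pm i}$ in the first case, and by suitable vectors $\xi_i\pm c_i\xi_{-i}$ in the second. Then $L$ is generated by homogeneous wedge products of basis vectors. So $D$ contains all isometries diagonal in this basis. Their eigenspaces in $L$, other than $\ft$, are one-dimensional, and we are done.

Suppose that $\iota\ne1$. It has no fixed points in case (ii) either. Indeed, if $a^\iota=a$ and $b^\iota\ne b$, bracketing the corresponding elements of $M_{e_1}$ gives a homogeneous element $a\wedge(\alpha b+\beta b^\iota)$ with $\alpha\beta\ne0$. One more bracket would make $\xi_1\wedge(\alpha b+\beta b^\iota)$ pure.

So $W$ is a sum of four planes of the forms $\langle\xi_{\pm i}\rangle$ and $\langle a,a^\iota\rangle$. Group them in pairs as $W=W_1\oplus W_2$, with $W_1=\langle\xi_{\pm1},\xi_{\pm2}\rangle$ if $k\geqslant2$. According to its two planes, $\so(W_j)$ is generated by homogeneous elements of one of three kinds:
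\begin{itemize}
\item those of its two graded ideals $\fsl_2$;
\item the elements $\xi_i\wedge a+c\,\xi_{-i}\wedge a^\iota$ with $c\ne0$;
\item the elements $a\wedge b+c\,a^\iota\wedge b^\iota$ with $c\ne0$, which arise as brackets of elements of $M_{\pm e_1}$.
\end{itemize}
These generators are invertible on $W_j$, except for one pair from $L_{\pm\theta}$ in case (iii). Every nonzero element of $\so(W_j)$ has rank at least $2$. So Lemma \ref{Dense} applies to $K=\so(W_1)\oplus\so(W_2)$ and $V=K^\perp=W_1\otimes W_2$.

\subsection{Cubic frames}
Here $w=\pm1$. Let $\lambda$ be a short root.

First, $\dim L_\lambda$ is odd. For $R=A_1$ it is $27$. For $R=G_2$, identify three short root spaces, with roots summing to zero, by means of long root vectors. Then $\kappa([x,y],z)$ becomes a multiple of the polarized norm of $J$. By Lemma \ref{Br}, for pure $x,y$ it is nonzero for exactly one pure line $\C z$. For $y=x$ this line is $\C x$, since the adjoint of $x$ is proportional to $x^{-1}$. So, for fixed $x$, the map $y\mapsto z$ is an involution of the pure lines with one fixed point.

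If $w=1$, let $e\in L_\lambda$ be any pure vector. If $w=-1$, duality fixes some pair of lines $\{\C u,\C\eps u\}$ in $M_\lambda$, and $\kappa(u,\eps u)=0$. So $u$ is self-dual, and we may write $u=e+f$ for a triple $(e,h,f)$. Apply (D3) to this $e$. The subalgebra $\fg$ is graded.

For pure $x\in J$ the element $h\otimes x$ is homogeneous. This is clear if $w=1$. If $w=-1$, write the homogeneous elements with pure part $x$ as $e\otimes x\pm f\otimes x'$. Their brackets with $e+f$ are $h\otimes(x\mp x')$. Bracketing again shows that $x\mp x'$ are pure or zero, so both are multiples of $x$.

Thus products of pure vectors are pure or zero. A pure $x\notin\C e$ is invertible and traceless. Its square is not a scalar, since the degree is $3$, so the square is traceless too. Hence the eigenvalues of $x$ are the three cube roots of a number, and multiplication by $x$ is invertible on $J$. By (H), the elements $h\otimes x$ induce commuting permutations of the pure lines. So the pure lines form an abelian group $P$, which grades $J$. Its characters act on $L$, fixing $\fg$ and rescaling each $h\otimes x$. These elements generate $L$, so the characters lie in $D$.

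We claim that the components meeting the spaces $M_\mu$ are isolated. For $w=1$ they are determined by their weights and $P$-degrees.

Let $w=-1$. If $R=G_2$, take a short root $\lambda'$, a long root $\theta\perp\lambda'$, and the short root $\mu$ with $\theta=2\mu+\lambda'$. Homogeneous elements of both $M_{\lambda'}\cap\fg$ and $M_\theta$ map a homogeneous element of $M_\mu\cap\fg$ into the two components meeting $M_{\mu+\lambda'}\cap\fg$. By cancellation, $M_{\lambda'}\cap\fg$ and $M_\theta$ meet the same two components. So, for either $R$, the component of $e+f$ contains a Cartan subalgebra $\fh'$ of $\fg$.

The elements of order $2$ in the tori of $\fh$ and $\fh'$ are even polynomials in $\ad\fh$ and $\ad\fh'$, so they lie in $D$. Those of the first torus separate $L_0$ and the different $M_\mu$ with $\mu$ short. Some element of the second torus acts nontrivially on $\fh$, because no root lies in $2\Z R$. It acts on $\fh$ as $-1$ and separates every $u$ from $\eps u$. Together with the $P$-degrees, this proves the claim.

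Finally, $L_0=\fh\oplus(h\otimes J_0)\oplus\Der J$, the summands are graded, and only $\fh$ has trivial $P$-degree. Let $\delta$ be a homogeneous derivation and $p$ a pure vector with $\delta p\ne0$. Then $\delta(bp)\ne0$ for each pure $b\in\ker\delta$. As $|P|$ is odd, $\delta$ is nonzero on more than half of the pure lines. So is $h\otimes x$. Hence any two of the remaining components act nontrivially on a common component $u$ of $M_\lambda$. If $s\approx t$, then $s+u\approx t+u$, and $s=t$.

\subsection{Split frames and frames of odd order}
A split frame with $w=1$ gives the root space decomposition. So let the frame be split with $w\ne1$, or orthogonal as in (iv). Put $X=\Z R$ and $K_0=L_0\cap\fh^\perp$.

In the orthogonal case $R$ has an automorphism of odd order without fixed vectors. By \eqref{Orth}, $m=3$ and one of the following holds:
\begin{itemize}
\item $R=F_4$, $k=4$, and $K_0=0,\ \C^2,\ \so_8$ for $L=F_4,E_6,E_8$;
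\item $R=A_2$, $k=1$, $L=E_6$ and $K_0=\so_8$.
\end{itemize}
Let $K_0\ne0$ and let $\nu$ be short. From \eqref{Orth} and (D2), the weights of $K_0$ on $M_\nu$ form a root system $A_2$ or $D_4$; for $\so_8$ this module is the sum of the three modules of dimension $8$. Also $\kappa|_{K_0}$ is a multiple of the trace form of $M_\nu$, and $K_0$ kills the root spaces of index $1$. In a simply laced system we regard all roots as short.

\begin{lemma}\label{Lift}
The group $D$ contains the characters of $X/(1-w)X$. For each short root $\nu$ it separates the components of $M_\nu$.
\end{lemma}
\begin{proof}
These characters are scalar on $L_0$ and on each $M_\lambda$, so they lie in $D$.

Fix a base $\Pi$ of $R$. In case (iii) let $\theta$ be its highest root. If $K_0\ne0$, let $\nu$ and $w\nu$ be its short roots. In the spaces $M_\lambda$ with $w\lambda\ne\lambda$, choose one homogeneous element from each $\eps$-orbit of homogeneous lines. Their pure parts form a basis $\mathcal B$ of the sum of these spaces, permuted by $\omega\colon u_k\mapsto u_{k+1}$. By Lemma \ref{Br}, if $[a,b]=Nc\ne0$ for $a,b,c\in\mathcal B$, then
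\begin{equation}\label{Shift}
[\omega^ka,\omega^kb]=N\eta^k\omega^kc
\end{equation}
for a root of unity $\eta$. A similar formula holds for $\kappa(\omega^ka,\omega^kb)$.

Suppose that an automorphism $\sigma$ maps each $L_\lambda$ to $L_{w^j\lambda}$, and that $\sigma a=\alpha(a)\omega^ja$, with $\alpha(a)\in\C^\times$, for the $a\in\mathcal B$ of simple weight. By duality and \eqref{Shift}, this formula holds on all of $\mathcal B$. Put $\beta(a)=\alpha(\omega a)/\alpha(a)$. Then $\beta(c)=\beta(a)\beta(b)$ in \eqref{Shift}, and $\beta$ takes inverse values on dual vectors.

Suppose also that $\beta$ is constant on each simple root space. Then it comes from a character of $X$. This character is trivial on $X^w$. Indeed, $X^w=0$ except in case (iii), where $X^w=\Z\theta$ and $\theta=\lambda+w\lambda$ for any root $\lambda$ with $\lambda(\theta^\vee)=1$. Hence $\beta(\lambda)=\gamma(\lambda)/\gamma(w\lambda)$ for some character $\gamma$ of $X$. After composing $\sigma$ with the automorphism defined by $\gamma$, we have $\beta=1$. All homogeneous elements of these spaces $M_\lambda$ are then eigenvectors of $\sigma$, so $\sigma\in D$.

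If $K_0=0$, the isomorphism theorem gives such a $\sigma$ with $j=1$. It has distinct eigenvalues on the $\eps^iu$, and we are done.

Let $K_0\ne0$. For homogeneous $u\in M_\nu$ and $y\in M_{-\nu}$, let $x_j=\sum_k\zeta^{jk}[u_k,y_k]$ be the projection of $[\eps^ju,y]$ to $L_0$. These elements are homogeneous, and those with $\kappa(u_0,y_0)=0$ span $K_0$. For homogeneous $0\ne c\in M_\nu$ put
\[
\rho_ic=\sum_k[[u_k,y_k],c_{k+i}],\qquad g_j=\eps^{-j}[x_j,c],
\]
so that $3\rho_ic=\sum_j\zeta^{ij}g_j$. For $i=1,2$ we have $\rho_ic=-\sum_k[y_k,[u_k,c_{k+i}]]$. This is nonzero, and it is homogeneous by Lemma \ref{Br}.

The three $g_j$ are homogeneous too. If they occupied several components, one component would contain exactly one nonzero $g_j$. The other two would have to cancel in both $\rho_1c$ and $\rho_2c$, so they would vanish. Thus all $g_j$ lie in the component of $\rho_1c$. In other words, $x_j$ acts on the components of $M_\nu$ as a restriction of the permutation induced by $\eps^j\rho_1$.

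On each of the three summands of $M_\nu$, the operator $\rho_1$ is proportional to the Clifford product of two vectors of an orthogonal basis. Two such operators commute or anticommute, with the same sign on all three summands, and they commute with $\eps$. So these permutations generate an abelian group. It is transitive, since $[L_0,u_0]=L_\nu$.

A character of this group defines a diagonal operator $\varphi$ on $M_\nu$. For some $j$ we have $\varphi a=\alpha'(a)\omega^ja$, with $\alpha'$ constant on $\omega$-orbits. Conjugation by $\varphi$ rescales the $x_i$, so it induces an isometric automorphism of $K_0$. Extend it by $w^{-j}$ on $\fh$. Map $L_\lambda$ to $L_{w^j\lambda}$ by $\varphi$ for short $\lambda\in\Pi$, by any isomorphism for long $\lambda\in\Pi$, and by the contragredient maps for $\lambda\in-\Pi$. This is an isomorphism between the local parts of the $\Z$-gradings defined by $\Pi$ and $w^j\Pi$. As $L$ is simple and generated by either local part, it extends to an automorphism $\sigma$ \cite[Chapter I]{Kac}.

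On $M_\nu$ the operator $\varphi^{-1}\sigma$ is diagonal in $\mathcal B$ and commutes with $L_0$. So it is scalar on each of the three root spaces, and $\beta$ is constant on them. The corrected $\sigma$ lies in $D$ and is proportional to $\varphi$ on $M_\nu$. The lemma follows.
\end{proof}

Let $m\leqslant3$. We claim that no root lies in $(1-w)X$, and that short roots congruent modulo $(1-w)X$ lie in one orbit.

For $m=2$ the system is simply laced. No root lies in $2X$, and roots congruent modulo $2X$ agree up to sign. This settles case (ii). In case (iii), $(1-w)X$ lies in $2X+\Z\theta$ and is orthogonal to $\theta$. If $\mu(\theta^\vee)=\pm1$, then $\mu+\theta\equiv w\mu$ modulo $2X$. Otherwise $\mu+\theta$ is not congruent to a root modulo $2X$, as one sees from the norms modulo $4$. The claim follows.

For $m=3$ let short roots have norm $1$. Nonzero vectors of $(1-w)X$ have norm at least $3$. Roots have norm at most $2$, and for short $\lambda,\mu$ the three vectors $\lambda-w^k\mu$ have average norm $2$. This proves the claim.

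If $R=F_4$, each component meeting a long $M_\lambda$ also meets a short one. Indeed, choose a short $\mu$ with $\lambda+\mu$ short. It is orthogonal to $\mu$. No short root of $F_4$ is orthogonal to a short subsystem $A_2$, so some $\lambda'=w^k(\lambda+\mu)-\mu$ is a short root. Fix a homogeneous $0\ne c\in M_\mu$. The map $v\mapsto\sum[v_k,c_k]$ is a monomial bijection $M_{\lambda'}\to M_{\lambda+\mu}$. So for homogeneous $u\in M_\lambda$ there is a homogeneous $v\in M_{\lambda'}$ with $\sum[u_k,c_k]=\sum[v_k,c_k]$. The degree formula of Lemma \ref{Br} holds on both sides for a common $i\in\Z/3$. By cancellation, $\deg u=\deg v$.

By Lemma \ref{Lift}, all components meeting the $M_\lambda$ are therefore isolated, and $L^D=\ft$. Suppose that $s\approx t$ are distinct components in $L_0$. By Lemma \ref{Crit}, their elements commute and have zero product on every $M_\lambda$. This excludes the components $L_{ar}$, whose generic elements are invertible on the $M_\lambda$ with $w\lambda\ne\lambda$. For components in $K_0$ it contradicts (R1), applied to the weights of $K_0$ on $M_\nu$.

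Finally, let $m\geqslant5$. Among our root systems only $E_8$ has an automorphism of prime order at least $5$ without fixed vectors, and then $m=5$. By Lemma \ref{Root}, each orbit is an extended Dynkin diagram of type $A_4$, on which $w$ acts as a Coxeter element. The roots projecting to weights of the natural module of this $\fsl_5$ form a $w$-stable set, so their root spaces span a graded subspace. A homogeneous element of the orbit's space $M_\lambda$ acts on it as a weighted $5$-cycle.

So every component has order $5$. Its frame is again split, and Lemma \ref{Lift} applies to it. Hence $L^D=0$. If $s\approx t$, then $L_t$ commutes with $L_s$, so it lies in the frame of $s$. The components of that frame are separated by $\sigma$, and $s=t$.

\section{Regrading classical Lie algebras}\label{SecCl}

Let $N=\dim V$, and let $L$ be $\fsl(V)$ with $N\geqslant3$, or $\so(V)$ with $N\geqslant7$ and $N\ne8$, or $\mathfrak{sp}(V)$. Let $\pr$ be the orthogonal projection of $\End V$ onto $L$, and put $T_bz=\pr(bz+zb)$ for $z\in L$. Let $J$ consist of the $b\in\End V$, self-adjoint in the last two cases, for which $T_b$ preserves $\Gamma$.

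\begin{lemma}\label{Quartic}
If $x\in L_s$ and $y\in L_{-s}$, then $xy+yx\in J$. If $x,y$ are homogeneous, $[x,y]\ne0$ and $z=\overline{[x,y]}$, then $\pr(xyz+zyx)\in\ft$ and $xyz-zyx\in J$.
\end{lemma}
\begin{proof}
We have $\tr(\ad x)^4=c\tr x^4+c'(\tr x^2)^2$, where $c=2N$, $N-8$ or $N+8$ is nonzero. Polarize this identity and reorder the factors. It follows that $\tr v(xyz+zyx)$ is a linear combination of $\tr(\ad v\ad x\ad y\ad z)$ and of terms $\kappa([a,b],[a',b'])$ and $\kappa(a,b)\kappa(a',b')$, where $a,b,a',b'$ are $v,x,y,z$ in some order.

In the first situation, for homogeneous $v$ and $z$, all these terms vanish unless $\deg v=-\deg z$, by Proposition \ref{Str}. So the operator
\[
z\mapsto2\pr(xyz+zyx)=[[x,y],z]+T_{xy+yx}z
\]
preserves $\Gamma$, and $xy+yx\in J$.

In the second situation, $\ad[x,y]\ad z$ preserves $\Gamma$ and has the same kernel as $\ad z$. By (H), $\ad x\ad y\ad z$ preserves $\Gamma$. The bracket of any two of $x,y,z$ lies in the component dual to the third. Hence all the terms vanish for homogeneous $v\notin\ft$. Finally, $2(xyz-zyx)$ is the sum of the anticommutators of $[x,y]$ with $z$, of $[y,z]$ with $x$, and of $[x,z]$ with $y$.
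\end{proof}

\begin{lemma}\label{Peirce}
The space $J$ is spanned by orthogonal idempotents $p_a$ with sum $1$, and they commute with $\ft$. For $L=\fsl(V)$, the space $J\cap L$ is zero or a component.
\end{lemma}
\begin{proof}
Take homogeneous bases $(x_i)$, $(x^i)$ of $L$ dual with respect to the trace form. Put $\Psi(T)=\sum(T(x_i)x^i+x^iT(x_i))$. If $T$ preserves $\Gamma$, then $\Psi(T)\in J$ by Lemma \ref{Quartic}, and $\tr(b\Psi(T))=\tr_L(T_bT)$. So the trace form is nondegenerate on $J$.

The sum $\sum x_ibx^i$ equals $\tr b-b/N$ for $\fsl(V)$, and $\frac12(\tr b\mp b^*)$ for $\so(V)$ and $\mathfrak{sp}(V)$. For traceless $b\in J$ this gives $\Psi(T_b^2)=cb^2+c'$, where $c'$ is a scalar and $c=2(N-12/N)$ or $N\mp4$ is nonzero. So $J$ is a semisimple Jordan algebra, and it is spanned by idempotents.

For an idempotent $p\ne0,1$ of $J$, conjugation by $1-2p$ lies in $D$. For $\so(V)$ and $\mathfrak{sp}(V)$ it is a polynomial in $T_p$. For $\fsl(V)$, the algebras $\fsl(pV)$ and $\fsl((1-p)V)$ are eigenspaces of $T_p$. So their centralizer $\C\pr p$ is graded, and $(\ad p)^2$ preserves $\Gamma$.

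Hence any two involutions $q,q'\in J$ commute up to sign. They cannot anticommute, since the involution $(q+q')/\sqrt2$ would then violate this property. So $J$ is commutative. It commutes with $\ft$ because $D$ fixes $\ft$.

For $\fsl(V)$ all elements $\pr p$ are homogeneous, so by (H) they lie in one self-dual component. An element $y$ of it commutes with $J$, and $y\pr p\in J$ by Lemma \ref{Quartic}. As $\pr p$ is invertible in $J$, we get $y\in J$.
\end{proof}

Products of two elements of $\ft$ lie in $J$. So each $p_a\ft$ is zero or spanned by an element with square $p_a$. We define an associative algebra $A$, a Lie algebra $K$ with $[K,K]=L$, and a commutative subalgebra $B\subseteq A$.

\smallskip
(O) For $\so(V)$ and $\mathfrak{sp}(V)$, let $A=\End V$ with its involution $*$, $K=L$ and $B=J+\ft$.

(I) For $\fsl(V)$ with $\ft=J\cap L$, let $A=K=\End V$ and $B=J$.

(II) For $\fsl(V)$ with $\ft\ne J\cap L$, let $A=\End V\times(\End V)^{\mathrm{op}}$ with the exchange involution $*$. Let $K=\{(x,-x)\}\cong\mathfrak{gl}(V)$, $B=\{(b+h,b-h)\mid b\in J,\ h\in\ft\}$ and $\delta=(1,-1)$.
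\smallskip

In case (II), $p_a\ft\subseteq\ft$. Otherwise some $\pr(p_ah)\in\ft$ is a nonzero scalar on every $p_bV$ with $b\ne a$. Then these $\pr p_b$ lie in $\ft$, and $\ft=J\cap L$.

For $\fsl(V)$ we extend $\Gamma$ to $K$ by adding the identity matrix to the component $J\cap L$, or as a new component if $J=\C$. In all cases $K_sK_{-s}\subseteq B$. The operators $x\mapsto bx+xb^*$ with $b\in B$ preserve the components of $K$, and in case (I) so do $x\mapsto bx$ and $x\mapsto xb$. In case (I), all references to the involution below are to be omitted.

\smallskip
\textit{Step 1.} Let $e_i$, $i\in I$, be the minimal idempotents of $B$, with $e_i^*=e_{\bar\imath}$. The spaces $K\cap(e_iAe_j+e_{\bar\jmath}Ae_{\bar\imath})$ are graded. We call their nonzero homogeneous elements \textit{atoms}. Let $\cX_{ij}$ be the set of the blocks $X=e_ixe_j$ of these atoms $x$.

An atom $x\in K_s$ pairs nontrivially with an atom $y\in K_{-s}$, and $xy,yx\in B$. So $X$ has an inverse in $\cX_{ji}$, and each component contributes at most one line to $\cX_{ij}$. These lines are independent. They span $e_iAe_j$ if $j\ne\bar\imath$, and its skew part if $j=\bar\imath$.

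\smallskip
\textit{Step 2. Let $X\in\cX_{ij}$ and $Y\in\cX_{jk}$ come from atoms $x,y$. In case (II) assume that $e_lx=0$ for some $l$. If $e_i[x,y]e_k\ne0$, then it is proportional to $XY$.}

This is clear if $x$ or $y$ is a multiple of some $p_a$, so let $x,y\in L$. Put $c=[x,y]$. By Lemma \ref{Quartic}, $xy\bar c\in B$. In case (II) we first get $xy\bar c\in B+\C\delta$, and $e_lx=0$ removes $\delta$. Now compare the $(i,k)$-blocks in $(xy\bar c)c=xy(\bar cc)$. The $e_k$-coefficient of $\bar cc\in B$ is nonzero because $ce_k\ne0$.

\smallskip
\textit{Step 3.} Fix an index $1$, with $\bar1\ne1$ if possible. Put $Y_1=e_1$ and choose $Y_j\in\cX_{1j}$ for $j\ne1$. (If this set is empty, then all blocks are one-dimensional. We take any nonzero $Y_j$, and the claims about $\cP$ below hold with $\cP=\C^\times$.) Put $g^\dagger=Y_{\bar1}g^*Y_{\bar1}^{-1}$ for $g\in e_1Ae_1$.

\textit{There is a group $\cP\supseteq\C^\times$ that spans $e_1Ae_1$ and is abelian modulo scalars, such that its lines are independent, $\cX_{1j}\subseteq\cP Y_j$ for all $j$, and $g^\dagger\propto g$ for $g\in\cP$.}

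Suppose first that the skew part of $e_1Ae_1$ is not $\so_2$ with $\bar1=1$. Let $\cP$ be generated by the scalars and $\cX_{11}$. It spans $e_1Ae_1$.

If $\bar1\ne1$, let $X\in\cX_{11}$ and $Y\in\cX_{1\bar1}$. The bracket of their atoms has block $XY+YX^*$, so Step 2, applied to $Y$ and $X^*$, gives $YX^*\propto XY$. Also $Y'Y^{-1}\in\cX_{11}$ for $Y'\in\cX_{1\bar1}$, as it is a block of a bracket.

Any two elements of $\cX_{11}$ commute up to a scalar. This follows from Step 2, except in case (II) with $I=\{1,\bar1\}$. In that case the diagonal part of $L$ is spanned by the brackets just mentioned. So each noncentral element of $\cX_{11}$ has the form $Y'Y^{-1}$, and the relation $YX^*\propto XY$ gives the claim.

Thus $g^\dagger\propto g$ on $\cP$. So the central elements of $\cP$ are multiples of $e_1$ or $\delta e_1$. Decomposing $e_1Ae_1$ under conjugation by $\cP$, we see that the lines of $\cP$ are independent. For $j\ne1,\bar1$, brackets give $\cP Y_j\subseteq\cX_{1j}$, and hence equality.

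In the excluded case all indices satisfy $\bar\jmath=j$, the blocks have size $2$, and $|I|\geqslant5$. Brackets give $\cX_{1j}\cX_{jk}\subseteq\cX_{1k}$ for distinct $1,j,k$, and each of these sets consists of four lines. So $\cP=\{g\mid g\cX_{1k}=\cX_{1k}\}$ does not depend on $k\ne1$, and it contains $\cX_{11}$ and $\cX_{1j}Y_j^{-1}$. It therefore has four lines and is abelian modulo scalars. The two lines other than $\C^\times$ and $\cX_{11}$ anticommute with $\cX_{11}$, so they consist of symmetric matrices.

\smallskip
\textit{Step 4.} We have $Y_{\bar\jmath}Y_j^*=\phi_jY_{\bar1}$ with $\phi_j\in\cP$. For $j\in\{1,\bar1\}$ this is clear. For $\bar1=1$ it follows from $Y_j^*\in\cX_{1\bar\jmath}^{-1}$. Otherwise choose $g\in\cP$ such that $gY_{\bar\jmath}Y_j^*$ is not symmetric, and apply Step 2 to $gY_{\bar\jmath}$ and $Y_j^*$. Applying $*$ gives $\phi_{\bar\jmath}\propto\phi_j$.

Let $G$ be the quotient of $(\cP/\C^\times)\oplus\bigoplus_{j}\Z t_j$ by the relations $t_j+t_{\bar\jmath}=\phi_j$. The group $\cP/\C^\times$ embeds in $G$. Define a $G$-grading $\Delta$ on $A$ by
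\[
\deg(Y_i^{-1}gY_j)=g+t_j-t_i\qquad(g\in\cP).
\]
Since $(Y_i^{-1}gY_j)^*=Y_{\bar\jmath}^{-1}\phi_jg^\dagger\phi_i^{-1}Y_{\bar\imath}$, the involution preserves degrees. So $\Delta$ restricts to $K$ and $L$.

The atoms with blocks in some $\cX_{1j}$ or $\cX_{j1}$ are homogeneous for both $\Gamma$ and $\Delta$, and their iterated brackets span $L$. So the intersections of the components of $\Gamma$ and $\Delta$ form a grading. Since $\Gamma$ is fine, it refines $\Delta$.

\smallskip
\textit{Step 5.} A component of $\Delta$ in $K$ is either one-dimensional, or it is block diagonal and meets each $p_aKp_a$ in at most a line. Suppose that a diagonal one contains $L_s$ and $L_t$. It then contains atoms $x\in K_s\cap p_aKp_a$ and $y\in K_t\cap p_bKp_b$ for some $a,b$. If $a=b$, they are proportional. If $a\ne b$, their brackets with an atom in $p_aAp_b+p_bAp_a$ are nonzero and lie in the same one-dimensional component. In both cases $s=t$. Thus $\Gamma=\Delta$ on $L$.

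\begin{proof}[Proof of Theorem \ref{Main}]
Sections \ref{SecExc} and \ref{SecCl} cover all complex simple Lie algebras. So over $\C$ every grading has a refinement that is an abelian group grading. Fix the type of $L$. There are finitely many partial operations on at most $\dim L$ indices, and realizability by an abelian group depends only on the operation. So this statement is a first order sentence about the ground field, and it holds over every algebraically closed field of characteristic $0$. Thus a fine grading is an abelian group grading. By \cite[Proposition 4.11]{GS}, it can be regraded by a finite abelian group.
\end{proof}

\end{document}
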